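\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{prop}[theorem]{Proposition}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\rank}{rank}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\p}[1]{\medskip\paragraph{{\bf #1}}}

\begin{document}

\title{A short computation of the dimension of the Torelli group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bestvina, Bux, and Margalit that the Torelli group of a closed surface of genus $g\geq 2$ has cohomological dimension $3g-5$. We show that any subgroup of the Torelli group has dimension at most $2g-3+r$, where $r$ is the largest rank of its intersection with a group of twists about disjoint nonseparating curves. The proof is an induction over multicurves in one fixed surface. Linear algebra gives $r\leq g-2$. For the Johnson kernel $r=0$, and we recover its dimension as well.
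\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S=S_g$ is a closed, connected, oriented surface of genus $g\geq 2$, and $\Mod(S)$ is its mapping class group. The mapping classes that induce the identity on $H_1(S,\Z)$ form the \emph{Torelli group} $\I(S)$.

\p{Cohomological dimension.} We write $\cd(G)$ for the cohomological dimension of a group $G$ over $\Z$. The purpose of this paper is to give a simpler proof of the main theorem of \cite{bbm}.

\begin{main}[Bestvina--Bux--Margalit]
\label{main:torelli}
If $g\geq 2$, then $\cd(\I(S_g))=3g-5$.
\end{main}

The lower bound is due to Mess \cite{mess}, and we reproduce his brief construction in Section~\ref{section:mess}. The upper bound comes from an inequality that holds for all subgroups of $\I(S)$. If $M$ is a set of disjoint curves, let $T(M)\cong\Z^{|M|}$ be the group generated by the Dehn twists about them. For $G\leq\I(S)$ set
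\[ r(G)=\max_P\ \rank\,(G\cap T(P)), \]
where $P$ runs over the pants decompositions of $S$ by nonseparating curves.

\begin{main}
\label{main:bound}
Every subgroup $G$ of $\I(S_g)$ satisfies $\cd(G)\leq 2g-3+r(G)$.
\end{main}

A count of symmetric tensors gives $r(\I(S_g))\leq g-2$ (Lemma~\ref{lem:rank}), so the number $3g-5$ appears as $(2g-3)+(g-2)$.

Theorem~\ref{main:bound} also applies to the \emph{Johnson kernel} $\K(S)\leq\I(S)$, the group generated by the twists about separating curves. Here $r=0$ (Lemma~\ref{lem:rank kg}), and a second theorem of \cite{bbm} follows.

\begin{main}[Bestvina--Bux--Margalit]
\label{main:kg}
If $g\geq 2$, then $\cd(\K(S_g))=2g-3$.
\end{main}

We do not treat the results of \cite{bbm} on infinite generation.

\p{Strategy.} Let $M$ be a multicurve made of nonseparating curves, let $G_M$ be its stabilizer in $G$, and let $N(M)$ be the number of components of $S-M$. We bound the single quantity
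\[ \cd(G_M)+N(M) \]
by downward induction on $M$, ending at the empty multicurve.

If some component of $S-M$ has positive genus, then it contains a curve whose homology class $x$ is not in the span of $M$. The multicurves that contain $M$ and have $x$ in their span form a contractible poset (Sections~\ref{section:poset} and~\ref{section:contractible}). The action of $G_M$ on a retract of this poset shows that our quantity is no larger for $M$ than it is for some bigger multicurve. Thus the only stabilizers that have to be examined are those for which $S-M$ is planar. For these, an Euler characteristic count gives the bound $2g-2+r(G)$ (Section~\ref{section:stabilizers}).

\p{History.} Bestvina, Bux, and Margalit introduced the complex of cycles, whose points are weighted oriented multicurves in a fixed homology class, and they applied Quillen's inequality to the action of $\I(S)$ on it. That idea is the basis of our proof too, and our poset is an unweighted, unoriented, relative form of their complex. Their argument has two halves.

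The first half is contractibility. It was originally proved with Teichm\"uller theory. The published version of \cite{bbm} adds a proof by surgery, accounts of which are given by Hatcher--Margalit \cite[Proposition 7]{hm} and Putman \cite{put}. Simplicial versions are due to Hatcher \cite{hat} and Haettel \cite[Section 9.6]{hae}. We take the linear interpolation of circle-valued maps from \cite{hm}, and the use of their regular fibers from the second proof in \cite{hat}. We record only which curves occur in the fibers. As a result there are no weights to follow, and the process that removes null-homologous subcycles is not needed.

The second half \cite[Section 5]{bbm} estimates the dimension of every cell stabilizer by induction on genus. One maps the stabilizer to the Torelli groups of the capped-off complementary pieces, and treats pieces of genus $0$, genus $1$, and higher genus by separate forms of the Birman exact sequence. One then applies Vautaw's classification of the multitwists in $\I(S)$ \cite{vau}, and closes the estimate with a combinatorial inequality, proved by a further induction on innermost bounding pairs.

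Our main simplification is in this half. We never cap off a piece or change the genus, we need the Birman sequence only for punctured spheres, and Lemma~\ref{lem:rank} replaces both Vautaw's theorem and the combinatorial inequality. Complexes of cycles on cut surfaces have appeared before, in the genus~$2$ analysis of \cite[Lemma 6.2]{bbm} and in work of Minahan \cite{min} and Gaifullin \cite{gai} on the complex of homologous curves. To our knowledge, the induction above and Theorem~\ref{main:bound} are new. The proofs use no result of the papers just mentioned, only standard facts about surfaces and group cohomology.

\section{The poset of spanning multicurves}
\label{section:poset}

In this section we define the poset and bound the lengths of the chains in a retract of it.

\p{Curves and multicurves.} From now on a \emph{curve} is an isotopy class of \emph{nonseparating} simple closed curves in $S$, unless we say otherwise. We fix a hyperbolic metric and identify each curve with its geodesic. Recall that curves with disjoint representatives have disjoint or equal geodesics. Each curve $c$ is given an arbitrary orientation, so that it has a nonzero class $[c]$ in $H=H_1(S,\R)$.

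A \emph{multicurve} is a possibly empty set $M$ of pairwise disjoint curves. It has at most $3g-3$ elements. We write $\langle M\rangle\subseteq H$ for the span of their classes, and $N(M)$ for the number of components of $S-M$.

\begin{lemma}
\label{lem:pants}
Every multicurve is contained in a multicurve that is a pants decomposition.
\end{lemma}

\begin{proof}
Let $P$ be a maximal multicurve. Each component $R$ of $S-P$ is planar, since a curve in $R$ that does not separate $R$ could be added to $P$. Suppose that $R$ has four or more boundary circles. Let $v_1,v_2,v_3$ be the classes of three of them, with the boundary orientation. As $v_1\neq0$, one of the three sums $v_i+v_j$ with $i<j$ is nonzero. A circle in $R$ that encloses just the two corresponding boundary circles is then nonperipheral in $R$ and nonseparating in $S$. This contradicts maximality.
\end{proof}

\p{The construction.} Let $M$ be a multicurve such that some component of $S-M$ has positive genus. In that component choose curves $d$ and $d'$ that cross exactly once, and put $x=[d]$. The class $[d']$ has intersection number $\pm1$ with $x$ and $0$ with each curve of $M$, so $x\notin\langle M\rangle$. Let
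\[ \X=\{\text{multicurves } A : A\supseteq M \text{ and } x\in\langle A\rangle\}, \]
ordered by inclusion. This poset contains $M\cup\{d\}$, and each of its elements is strictly larger than $M$. Its order complex $|\X|$ has a $p$-simplex for each chain $A_0\subsetneq\dots\subsetneq A_p$.

An \emph{expression on} $A\in\X$ is an equation $x=\sum_{c\in A}w_c[c]$ with $w_c\in\R$. Let $A^\circ\subseteq A$ consist of $M$ together with the curves that have a nonzero coefficient in at least one expression on $A$. Every expression on $A$ is an expression on $A^\circ$, so $A^\circ\in\X$ and $A^{\circ\circ}=A^\circ$. The map $A\mapsto A^\circ$ preserves inclusions. It therefore defines a retraction of $|\X|$ onto $|\X^\circ|$, where
\[ \X^\circ=\{A\in\X : A=A^\circ\}. \]
An element of $\I(S)$ that preserves $M$ also preserves $\X^\circ$, because it fixes $x$.

\p{Example.} Let $g=2$ and $M=\emptyset$, and let $\{a,b,d\}$ be a pants decomposition with $[a]+[b]=[d]=x$. Then $\{d\}\subset\{a,b,d\}\supset\{a,b\}$ is a path in $|\X^\circ|$. The multicurve $\{a,d\}$ lies in $\X$ and retracts to $\{d\}$.

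\p{Dimension.} The reason for passing to $\X^\circ$ is that each step in a chain creates a new complementary component.

\begin{lemma}
\label{lem:chain}
If $A_0\subsetneq\dots\subsetneq A_p$ is a chain in $\X^\circ$, then $p\leq N(A_p)-N(M)$.
\end{lemma}

\begin{proof}
Since $N(M)\leq N(A_0)$, it is enough to show that $N(A)<N(B)$ whenever $A\subsetneq B$ in $\X^\circ$. Let $c\in B-A$. Then $c\notin M$, so $c$ has a nonzero coefficient in some expression on $B$. Subtracting an expression on $A$, we find that $[c]\in\langle B-\{c\}\rangle$. Hence no loop crosses $c$ exactly once and misses the other curves of $B$. The two sides of $c$ thus lie in different components of $S-B$, whereas they lie in the same component of $S-A$.
\end{proof}

\section{The poset is contractible}
\label{section:contractible}

We keep the notation of Section~\ref{section:poset} and prove the following.

\begin{prop}
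\label{prop:contractible}
The complex $|\X|$ is contractible, and hence so is its retract $|\X^\circ|$.
\end{prop}

\begin{proof}
By Whitehead's theorem, it suffices to show that the inclusion of each nonempty finite subcomplex $Y$ into $|\X|$ is null-homotopic. Let $A_1,\dots,A_n$ be the vertices of $Y$, and regard $Y$ as a subcomplex of the full simplex $\Delta$ on these vertices. We will construct a map $\Delta\to|\X|$ whose restriction to $Y$ is homotopic to the inclusion.

\emph{Step 1: maps to the circle.} For each curve $c$ in $A_1\cup\dots\cup A_n$ choose an annulus $c\times[0,1]\subset S$ with $c=c\times\{0\}$. Make the annuli so thin that disjoint curves have disjoint annuli. Let $\eta_c$ be a closed $1$-form Poincar\'e dual to $[c]$ that is supported in the interior of this annulus and has the form $\rho(s)\,ds$, where $s$ is the coordinate on $[0,1]$. Choose an expression $x=\sum w_{i,c}[c]$ on each $A_i$. For $t\in\Delta$ with barycentric coordinates $t_1,\dots,t_n$, set
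\[ \omega_t=\sum_{i=1}^n t_i\sum_{c\in A_i}w_{i,c}\,\eta_c. \]
This form is dual to $x=[d]$, so its periods are integers. Integrating from a base point gives a smooth family of maps $f_t:S\to\R/\Z$ with $df_t=\omega_t$. As each $A_i$ contains $M$, every $\eta_c$ vanishes at all points of the curves of $M$. The regular fibers of $f_t$ are therefore disjoint from $M$.

\emph{Step 2: multicurves.} Let $F(t)$ consist of $M$ and the isotopy classes of all nonseparating components of all regular fibers of $f_t$. Distinct components are disjoint, so $F(t)$ is a multicurve. Regular fibers exist by Sard's theorem. Each one, suitably oriented, represents $x$, and its separating components contribute nothing in homology. Thus $F(t)\in\X$. We need two properties of $F$.
\begin{enumerate}
\item Every $t\in\Delta$ has a neighborhood $U_t$ such that $F(u)\supseteq F(t)$ for all $u\in U_t$.
\item If $t$ lies in a simplex of $Y$ with largest vertex $A$, then $F(t)\subseteq A$.
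\end{enumerate}
For (1), finitely many regular values of $f_t$ account for all of $F(t)-M$. Since $S$ is compact, these values remain regular for $f_u$ when $u$ is near $t$, and their fibers change by an isotopy. For (2), the form $\omega_t$ is a linear combination of the $\eta_c$ with $c\in A$, whose annuli are disjoint. Each component of a regular fiber is then a circle $c\times\{s\}$ with $c\in A$.

\emph{Step 3: the homotopy.} Subdivide $\Delta$ so finely that every closed simplex $\sigma$ of the subdivision lies in some $U_t$. The multicurve
\[ F(\sigma)=\bigcap_{u\in\sigma}F(u) \]
then contains $F(t)$, and so it belongs to $\X$. The assignment $\sigma\mapsto F(\sigma)$ reverses inclusions, so it takes chains to chains. It thus defines a map $\phi:\Delta\to|\X|$, which is simplicial after one further barycentric subdivision.

For a simplex $\tau$ of $Y$ with largest vertex $A$, let $C_\tau$ be the order complex of $\{B\in\X: B\subseteq A\}$. This is a cone with apex $A$. It contains $\tau$, and by (2) it contains $\phi(\tau)$. Also, $C_{\tau'}\subseteq C_\tau$ when $\tau'$ is a face of $\tau$. We can therefore build a homotopy from the inclusion of $Y$ to $\phi|_Y$ by induction over skeleta, sending each $\tau\times[0,1]$ into the contractible complex $C_\tau$. Since $\phi|_Y$ extends over $\Delta$, it is null-homotopic.
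\end{proof}

\section{Stabilizer dimension}
\label{section:stabilizers}

Fix a subgroup $G$ of $\I(S_g)$, and write $G_M$ for the setwise stabilizer in $G$ of a multicurve $M$. Theorem~\ref{main:bound} is the case $M=\emptyset$ of the next proposition, since $N(\emptyset)=1$.

\begin{prop}
\label{prop:stab}
Every multicurve $M$ satisfies $\cd(G_M)+N(M)\leq 2g-2+r(G)$.
\end{prop}

We first state the standard results that enter the proof.

\begin{fact}[{\cite[VIII.2.4, VIII.3.1]{brown}}]
\label{fact:cd}
Let $K$ be a subgroup of a group $\Gamma$. Then $\cd(K)\leq\cd(\Gamma)$, with equality if $\Gamma$ is torsion free and $K$ has finite index. If $K$ is normal, then $\cd(\Gamma)\leq\cd(K)+\cd(\Gamma/K)$.
\end{fact}

\begin{fact}[Quillen's inequality {\cite[Proposition 11]{serre}}]
\label{fact:quillen}
Let $\Gamma$ act simplicially on a contractible complex, in such a way that the stabilizer $\Gamma_\sigma$ of each simplex $\sigma$ fixes $\sigma$ pointwise. Then $\cd(\Gamma)\leq\sup_\sigma\,(\cd(\Gamma_\sigma)+\dim\sigma)$.
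\end{fact}

Below, $\PMod$ is the group of mapping classes fixing every puncture, and $S_{0,n}$ is the sphere with $n$ punctures.

\begin{fact}
\label{fact:mod}
The following hold.
\begin{enumerate}
\item The group $\I(S)$ is torsion free \cite[Chapter 6]{fm}.
\item Let $R_1,\dots,R_N$ be the components of $S-M$. Restriction defines a homomorphism from the group of mapping classes that fix each curve of $M$ with its orientation to $\prod\PMod(R_i)$. Its kernel is $T(M)$ \cite[Proposition 3.20]{fm}.
\item For $n\geq3$ we have $\cd(\PMod(S_{0,n}))\leq n-3$.
\end{enumerate}
\end{fact}

Part (3) follows from Fact~\ref{fact:cd}, because $\PMod(S_{0,3})$ is trivial and the Birman exact sequence \cite[Theorem 4.6]{fm} identifies the kernel of $\PMod(S_{0,n+1})\to\PMod(S_{0,n})$ with the free group $\pi_1(S_{0,n})$.

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
Multicurves have bounded size, so we may assume the inequality for all multicurves that strictly contain $M$. There are two cases.

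\emph{Case 1: every component of $S-M$ is planar.} Say that the components have $n_1,\dots,n_N$ punctures, where $N=N(M)$ and $n_i\geq3$. Adding Euler characteristics gives $\sum(n_i-2)=2g-2$. Let $G'$ be the finite index subgroup of $G_M$ that fixes each curve of $M$ with its orientation. It maps to $\prod\PMod(S_{0,n_i})$ with kernel $G\cap T(M)$. By Lemma~\ref{lem:pants}, this kernel is free abelian of rank at most $r(G)$. Facts~\ref{fact:cd} and~\ref{fact:mod} now give
\[ \cd(G_M)=\cd(G')\leq r(G)+\sum_{i=1}^N(n_i-3)=r(G)+2g-2-N(M). \]

\emph{Case 2: some component of $S-M$ has positive genus.} The group $G_M$ acts on the complex $|\X^\circ|$, which is contractible by Proposition~\ref{prop:contractible}. The stabilizer of a simplex $A_0\subsetneq\dots\subsetneq A_p$ fixes each vertex, and in particular it is a subgroup of $G_{A_p}$. Since $A_p$ strictly contains $M$, Lemma~\ref{lem:chain} and the inductive hypothesis yield
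\[ \cd(G_{A_p})+p\ \leq\ \cd(G_{A_p})+N(A_p)-N(M)\ \leq\ 2g-2+r(G)-N(M). \]
By Quillen's inequality, the right hand side is an upper bound for $\cd(G_M)$.
\end{proof}

\section{Multitwists}
\label{section:twists}

To obtain the upper bounds in Theorems~\ref{main:torelli} and~\ref{main:kg}, it remains to estimate $r$. In this section $P$ is a pants decomposition of $S_g$ by nonseparating curves. Thus $|P|=3g-3$ and $\dim\langle P\rangle=g$.

\subsection{Multitwists in \boldmath$\I(S_g)$}

Vautaw \cite[Theorem 3.1]{vau} determined the group $\I(S)\cap T(P)$ exactly. We need only a bound on its rank, and this can be seen directly.

\begin{lemma}
\label{lem:rank}
We have $r(\I(S_g))\leq g-2$.
\end{lemma}

\begin{proof}
The multitwist $\prod_{c\in P}T_c^{n_c}$ acts on $H$ by $y\mapsto y+\sum n_c\,\hat\imath([c],y)[c]$, where $\hat\imath$ is the intersection form. This form is nondegenerate, so the multitwist lies in $\I(S)$ exactly when $\sum n_c[c]^2=0$ in $\Sym^2H$. As $(3g-3)-(2g-1)=g-2$, it suffices to find $2g-1$ linearly independent squares $[c]^2$ with $c\in P$.

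We construct subspaces $W_1\subset\dots\subset W_g$ of $\langle P\rangle$ such that $\dim W_k=k$ and $\Sym^2W_k$ contains $2k-1$ independent squares of this kind. Let $W_1$ be spanned by the class of any curve of $P$. If $k<g$, then some curves of $P$ have their classes in $W_k$ and some do not. Since $S$ is connected, some pair of pants has boundary curves of both kinds. Up to sign, its three boundary classes are
\[ u,\quad v,\quad u+v,\qquad\text{where } 0\neq u\in W_k \text{ and } v\notin W_k. \]
Put $W_{k+1}=W_k+\R v$. Modulo $\Sym^2W_k$, the squares $v^2$ and $(u+v)^2$ are $v^2$ and $v^2+2uv$, which are linearly independent. These are the two additional squares required.
\end{proof}

Together with Theorem~\ref{main:bound}, this proves that $\cd(\I(S_g))\leq 3g-5$.

\subsection{Multitwists in \boldmath$\K(S_g)$}

The next lemma is used only for Theorem~\ref{main:kg}. The statement is due to Bestvina, Bux, and Margalit; see \cite{bbm}. Following Johnson \cite{djabelian}, we consider the action on a nilpotent quotient of the fundamental group.

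\begin{lemma}
\label{lem:rank kg}
We have $r(\K(S_g))=0$.
\end{lemma}

\begin{proof}
Let $\pi=\pi_1(S)$ and $\bar\pi=\pi/[\pi,[\pi,\pi]]$. The commutator subgroup of $\bar\pi$ is central, and the commutator pairing identifies it with $\Lambda^2H_1(S,\Z)/\Z\Omega$, where $\Omega$ is the symplectic element. Since $g\geq2$, no nonzero multiple of $\Omega$ is decomposable. So two elements of $\bar\pi$ commute exactly when their homology classes are linearly dependent. A twist about a separating curve fixes the fundamental group of one side and conjugates that of the other by an element of $[\pi,\pi]$. Hence $\K(S)$ acts on $\bar\pi$ by inner automorphisms.

Suppose that $f=\prod_{c\in P}T_c^{n_c}$ lies in $\K(S)$. Represent $f$ by a map supported in thin annuli about $P$, and place the base point in one of the complementary pairs of pants $R$. Then $f_*$ is conjugation by an element $z\in\bar\pi$ that commutes with the image of $\pi_1(R)$. The three boundary classes of $R$ are primitive and sum to zero, so they span a plane in $H$. It follows that $z$ is null-homologous, and so $f_*$ is the identity of $\bar\pi$. This holds for every choice of $R$. On the other hand, moving the base point across $c\in P$ changes $f_*$ by conjugation by $c^{\pm n_c}$. Thus $c^{n_c}$ is central in $\bar\pi$, which forces $n_c=0$.
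\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:kg}]
Theorem~\ref{main:bound} and Lemma~\ref{lem:rank kg} give the upper bound. For the lower bound, cut $S_g$ into $g$ one-holed tori and $g-2$ pairs of pants along $2g-3$ separating curves. The twists about these curves generate a copy of $\Z^{2g-3}$ in $\K(S_g)$.
\end{proof}

\section{Mess subgroups}
\label{section:mess}

We finish with the lower bound for $\cd(\I(S_g))$, using the subgroups found by Mess \cite{mess}; see also \cite[Section 8]{bbm}. Let $S_g^1$ be the complement of an open disk in $S_g$, let $\Mod(S_g^1)$ be its mapping class group relative to the boundary, and let $UT(S_g)$ be the unit tangent bundle of $S_g$.

\begin{fact}[{\cite[Section 4.2 and Theorem 3.18]{fm}}]
\label{fact:boundary}
Let $g\geq2$. Gluing a disk to $S_g^1$ gives an exact sequence
\[ 1\to\pi_1(UT(S_g))\to\Mod(S_g^1)\to\Mod(S_g)\to1. \]
Gluing a one-holed torus to $S_g^1$ gives an injection $\Mod(S_g^1)\to\Mod(S_{g+1})$.
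\end{fact}

\begin{proof}[Proof of Theorem~\ref{main:torelli}]
We have shown that $\cd(\I(S_g))\leq3g-5$. For the reverse inequality it is enough to find subgroups $\Gamma_g\leq\I(S_g)$ with $H^{3g-5}(\Gamma_g,\F_2)\neq0$. Let $\Gamma_2\cong\Z$ be generated by the twist about an essential separating curve. Given $\Gamma_g$, let $\Gamma_{g+1}$ be its preimage in $\Mod(S_g^1)$, viewed as a subgroup of $\Mod(S_{g+1})$. It acts trivially on $H_1(S_g^1,\Z)\cong H_1(S_g,\Z)$ and fixes the new handle pointwise, so it lies in $\I(S_{g+1})$.

The space $UT(S_g)$ is a closed aspherical $3$-manifold. The Hochschild--Serre spectral sequence for $\Gamma_{g+1}\to\Gamma_g$ therefore has
\[ E_2^{p,q}=H^p\bigl(\Gamma_g,H^q(UT(S_g),\F_2)\bigr). \]
These groups vanish for $q>3$, and by the upper bound they vanish for $p>3g-5$. The action of $\Gamma_g$ on $H^3(UT(S_g),\F_2)=\F_2$ is necessarily trivial. The corner term of the spectral sequence thus gives
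\[ H^{3(g+1)-5}(\Gamma_{g+1},\F_2)\cong E_2^{3g-5,\,3}=H^{3g-5}(\Gamma_g,\F_2)\neq0. \qedhere \]
\end{proof}

\end{document}
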